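\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DGL}{DGL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Arithmeticity via Lyapunov Frames]{Arithmeticity for Maximal Rank
Positive Entropy Actions of $\RR^k$ via Lyapunov Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Uzman's theorem that a $C^{1+\theta}$ maximal rank
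positive entropy action of $\RR^k$, $k\geq2$, on a compact manifold of dimension
$2k+1$ is measurably isomorphic to a constant time change of the suspension of
an affine Cartan action. We let $\RR^{2k+1}$ act on the bundle of Lyapunov
frames and read off the algebraic model from one typical orbit. The argument
needs neither holonomies between stable manifolds nor a Journ\'e lemma, and it
gives the Whitney regularity of the isomorphism with no loss of exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the Main Result}

Fix $\theta\in(0,1]$ and write $r=1+\theta$. A map is $C^r$ if it is $C^1$ and
its derivative is locally $\theta$-H\"older. Let $k\geq2$ and $n=k+1$, and let
$Y$ be the torus $\RR^n/\ZZ^n$ or the \textbf{$\pm$-infratorus}, which is the
quotient of the torus by $\pm\Id$. An action $\beta$ of $\ZZ^k$ on $Y$ by affine
maps is an \textbf{affine Cartan action} if the linear part of $\beta_j$ is
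hyperbolic, and hence ergodic, for all $j\neq0$. Its suspension space is
\[
N=(\RR^k\times Y)\big/\big((t,y)\sim(t-j,\beta_jy),\ j\in\ZZ^k\big),
\]
with the probability measure induced by Haar measure. For $\kappa\in\GL(k,\RR)$,
the \textbf{suspension with constant time change $\kappa$} is the action
$\hbar^\beta_\kappa$ in which $t\in\RR^k$ sends $[t',y]$ to $[t'+\kappa t,y]$.

\begin{thm}\label{main}
Let $\alpha$ be a $C^r$ action of $\RR^k$, $k\geq2$, on a compact smooth
manifold $M$ of dimension $2k+1$, preserving a Borel probability measure $\mu$.
Assume that
\begin{itemize}
\item $(\mu,\alpha)$ is locally free and ergodic,
\item there are exactly $k+1$ distinct Lyapunov hyperplanes, and
\item $\ent_\mu(\alpha_t)>0$ for every $t\neq0$.
\end{itemize}
Then there are an affine Cartan action $\beta$ of $\ZZ^k$ on the torus or
$\pm$-infratorus of dimension $k+1$, a matrix $\kappa\in\GL(k,\RR)$ of positive
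determinant, and a measure theoretical isomorphism $\Psi:M\to N$ from
$(\mu,\alpha)$ to $\hbar^\beta_\kappa$ with Haar measure. Moreover:
\begin{enumerate}
\item[(a)] For every Weyl chamber and $\mu$-almost every $x$, the map $\Psi$
agrees, almost everywhere on the global stable manifold of $x$, with a $C^r$
immersion of that entire manifold.
\item[(b)] For every $\eps>0$ there are a compact set $K$ with $\mu(K)>1-\eps$
and an open set $U\supseteq K$ such that $\Psi|_K$ extends to a $C^r$ injective
immersion $U\to N$.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorem 1]{U}. Since $\Psi$ is defined only almost everywhere, we
have spelled out the two regularity clauses. By (a), for each chamber there is a
version of $\Psi$ that is $C^r$ on almost every whole stable manifold. The
extension in (b) is an extension in the sense of Whitney, and we make no claim
about $\Psi$ on $U\setminus K$. This is the sense intended in \cite{U}: see
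\cite[Section 2]{U}, and compare \cite[Theorem 2]{U} with
\cite[Theorem 1(4)]{KRH}, which it restates. The extension in \cite{U} is of
class $C^{r-\eps}$, whereas ours is $C^r$.
\end{rem}

\subsection{History and Context}

Kalinin, Katok and Rodriguez Hertz \cite{KKRH} proved that $\mu$ is absolutely
continuous. Starting from this, Katok and Rodriguez Hertz \cite{KRH} proved
arithmeticity for actions of $\ZZ^k$. Their method was extended to $\RR^k$ by
Uzman \cite{U} and adapted to lattice actions by Brown and Lee \cite{BL}. We
also start from \cite{KKRH}, and the overall plan is that of \cite{KRH}:
linearize stable manifolds using elements with pinched spectrum, cover $M$
measurably by a vector space, and find a lattice of translations among the deck
transformations. No result of \cite{KRH} or \cite{U} is used.

The simplification is in three places.
\begin{itemize}
\item In \cite{U} the covering map is assembled from global affine holonomies.
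These are built by induction on dimension through auxiliary points, and must
then be shown to be coherent and independent of those points. Here all of this
is replaced by the commutation of $k+1$ explicit flows
(Proposition \ref{flows}).
\item In \cite{U} the covering map is controlled through product structure on
Pesin sets, and its smoothness comes from de la Llave's Journ\'e lemma
\cite{dlL}. Here the flows carry the derivative of the covering map with them.
One elementary estimate (Proposition \ref{tiles}) then gives local injectivity,
nonsingularity, surjectivity and Whitney regularity.
\item The deck group is determined by one application of Poincar\'e recurrence
(Lemma \ref{recurrence}), followed by linear algebra.
\end{itemize}

Several of the ideas have precedents. Integrating flows along Lyapunov
foliations to a transitive group action is the method of Kalinin--Spatzier
\cite{KSp} and Spatzier--Vinhage \cite{SV} for uniformly hyperbolic Cartan
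actions. Damjanovi\'c--Spatzier--Vinhage--Xu \cite{DSVX} and Rodriguez
Hertz--Wang \cite{RHW} carry out such an integration on bundles of frames with
compact structure group. In those works the derivative cocycle is normalized
first; we avoid that step by allowing frames of all lengths. The linearization
in Section \ref{affine} is known \cite{KRH,KSa}, and we include its proof
because it is short in our case. The density argument in Proposition
\ref{tiles} is of the kind used by Whitney \cite{W} and Liu--Tai \cite{LT} for
approximately differentiable functions.

\subsection{Notation}

We embed $M$ smoothly in some $\RR^d$, and add and measure points and tangent
vectors there. A set $I\subseteq\{1,\dots,n\}$ is \textbf{proper} if it is
neither empty nor everything, and $\RR^I\subseteq\RR^n$ is the span of the basis
vectors $e_i$, $i\in I$. We write $V=\RR^k\times\RR^n$, with points $p=(t,s)$,
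and regard both factors as subspaces of $V$. The group of invertible diagonal
matrices $A=\diag(a_1,\dots,a_n)$ is $\DGL$. A statement holds \textbf{for most
$m$} if it holds on a set of positive integers of density one.

\section{Outline of the Argument}

\begin{description}
\item[Affine Structures] Every Weyl chamber contains an element whose negative
exponents all equal $-1$. This element linearizes the stable manifolds, and a
single asymptotic formula yields all the properties of the linearization.

\item[Commuting Flows] A Lyapunov frame is a choice of one nonzero vector in
each of the $n$ Lyapunov lines. Any two Lyapunov directions lie in a common
stable manifold, so a frame can be moved along its $i$th vector by parallel
transport. Some element of the action contracts any two given directions, and
this forces the resulting flows to commute.

\item[Measurable Covering Map] With $\alpha$, the flows give an action of $V$ on
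frames. A typical orbit projects to a map $\Phi:V\to M$, which is piecewise the
restriction of a $C^r$ diffeomorphism.

\item[Homoclinic Group] Two frames over the same point differ by a diagonal
matrix, so the fibers of $\Phi$ are the orbits of a group $\Gamma$ of diagonal
affine maps. Recurrence shows that $\Gamma$ is not abelian. Its commutators are
translations, its translations form a lattice in $\RR^n$, and
$\Gamma\backslash V$ is the required suspension.
\end{description}

\section{Preliminaries}

Apart from basic measure theory and ergodic theory, we use the following four
results.

\begin{thm}[Oseledets, Ruelle; {\cite[Proposition 2.1]{KKRH}, \cite{Ru1}}]
\label{oseledets}
Let $(\mu,\alpha)$ be a locally free ergodic $C^r$ action of $\RR^k$ on $M$.
Over an invariant conull set $\mathcal R$ there is an invariant measurable
splitting $T_xM=O_x\oplus\bigoplus_\chi E^\chi_x$, where $O_x$ is tangent to the
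orbit and $\chi$ runs over finitely many linear functionals on $\RR^k$. For all
$t\in\RR^k$ and $0\neq v\in E^\chi_x$ we have
$\frac1m\log|D\alpha_{mt}v|\to\chi(t)$, and the angles of the splitting are
subexponential along orbits. Moreover
$\ent_\mu(\alpha_t)\leq\sum_\chi\dim E^\chi\max\{\chi(t),0\}$.
\end{thm}

The kernels of the nonzero $\chi$ are the \textbf{Lyapunov hyperplanes}, and the
components of the complement of their union are the \textbf{Weyl chambers}. The
\textbf{global stable manifold} of $x$ for $f=\alpha_t$ is the set $W_x$ of all
$y$ with $|f^my-f^mx|\to0$ exponentially. For $t$ in a chamber and almost every
$x$, it depends only on the chamber. We need the stable manifold theorem in the
following case.

\begin{thm}[Pesin; {\cite[Chapters 7--8]{BP}, \cite{Ru2}}]\label{pesin}
Suppose that all negative exponents of $f=\alpha_t$ equal $-1$, let $E_x$ be the
sum of the corresponding subspaces, and let $\eps>0$. For almost every $x$ the
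set $W_x$ is an injectively immersed $C^r$ submanifold. There are a measurable
function $\ell\geq1$ with $\ell\circ f\leq e^\eps\ell$, and a measurable family
of $C^r$ charts $\sigma_x:B_x\to W_x$ on bounded convex neighborhoods $B_x$ of
$0\in E_x$, with $\sigma_x(0)=x$ and $D\sigma_x(0)=\Id$, such that
\begin{itemize}
\item $g_x=\sigma_{fx}^{-1}f\sigma_x$ maps $B_x$ into $B_{fx}$ and has $C^r$
norm at most $\ell(x)$;
\item $g^m_x=g_{f^{m-1}x}\circ\dots\circ g_x$ has Lipschitz constant at most
$\ell(x)e^{-m/2}$;
\item $W_x$ is the increasing union of the sets
$f^{-m}\sigma_{f^mx}(B_{f^mx})$.
\end{itemize}
\end{thm}

\begin{thm}[Kalinin--Katok--Rodriguez Hertz;
{\cite[Main Theorem (2), Section 3.1, Theorem 4.1]{KKRH}}]\label{kkrh}
Let $(\mu,\alpha)$ be a locally free ergodic $C^r$ action of $\RR^k$, $k\geq2$,
on a compact manifold of dimension $2k+1$. Suppose that there are $k+1$ nonzero
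Lyapunov exponents, that any $k$ of them are linearly independent, and that some
$\alpha_t$ has positive entropy. Then $\mu$ is absolutely continuous, and so are
its conditional measures on the one-dimensional stable manifolds tangent to the
Lyapunov lines.
\end{thm}

\begin{thm}[Whitney; {\cite[Chapter VI, Theorem 4]{St}}]\label{whitney}
Let $K\subseteq\RR^n$ be compact. For $s\in K$ let $\phi(s)\in\RR^d$ and let
$J(s):\RR^n\to\RR^d$ be linear. Suppose that, uniformly in $s,s'\in K$,
\[
|\phi(s')-\phi(s)-J(s)(s'-s)|=O(|s'-s|^{1+\theta}),\qquad
|J(s')-J(s)|=O(|s'-s|^\theta).
\]
Then $\phi$ extends to a $C^r$ map $\RR^n\to\RR^d$ whose derivative on $K$ is
$J$.
\end{thm}

We also record a consequence of Birkhoff's theorem.

\begin{lem}\label{most}
If $f$ preserves $\mu$ and $C:M\to\RR$ is measurable, then for almost every $x$
we have $C(f^mx)\leq m$ for most $m$.
\end{lem}

\begin{proof}
The density of $\{m:C(f^mx)>L\}$ is the conditional expectation of $1_{\{C>L\}}$
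given the invariant sets. It tends to $0$ almost everywhere as $L\to\infty$.
\end{proof}

\section{On the Maximal Rank Positive Entropy Hypotheses}

From now on $(\mu,\alpha)$ is as in Theorem \ref{main}. There are $n$ Lyapunov
hyperplanes and only $n$ dimensions transverse to the orbits. So there are $n$
distinct nonzero exponents $\chi_1,\dots,\chi_n$, and their subspaces
$E^1_x,\dots,E^n_x$ are lines. Put $\chi=(\chi_1,\dots,\chi_n):\RR^k\to\RR^n$
and $E^I_x=\bigoplus_{i\in I}E^i_x$.

\begin{lem}\label{geometry}
Any $k$ of the $\chi_i$ are linearly independent. The Weyl chambers are the sets
on which $\chi_i<0$ for $i\in I$ and $\chi_i>0$ for $i\notin I$, with $I$
proper. The chamber of $I$ contains an element $t_I$ with $\chi_i(t_I)=-1$ for
all $i\in I$.
\end{lem}

\begin{proof}
By Ruelle's inequality, $\chi(t)$ has a positive coordinate whenever $t\neq0$.
So $\chi$ is injective, and its image is a hyperplane $\{\sum c_iy_i=0\}$ that
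meets the closed negative orthant only at $0$. The $c_i$ are therefore all
nonzero and of the same sign, and the assertions follow.
\end{proof}

Thus Theorem \ref{kkrh} applies. We write $f_I=\alpha_{t_I}$ and $W^I_x$ for its
global stable manifolds, and abbreviate $W^{\{i\}}_x$ to $W^i_x$. Fix a
countable dense subgroup $\Theta\leq\RR^k$ containing every $t_I$.

\section{Affine Structures on Stable Manifolds}\label{affine}

When $I$ is fixed we drop it from $f_I$, $E^I$, $W^I$ and from the maps
$\Sigma^I$ constructed next.

\begin{prp}\label{linearization}
For each proper $I$ there is a measurable family of $C^r$ diffeomorphisms
$\Sigma^I_x:E^I_x\to W^I_x$, defined for almost every $x$, with
$\Sigma_x(0)=x$, $D\Sigma_x(0)=\Id$ and $f\circ\Sigma_x=\Sigma_{fx}\circ Df$.
\end{prp}

\begin{proof}
Apply Theorem \ref{pesin} with $\eps=\theta/4$. Let $L_m=Df^m|_{E_x}$, so that
$\|L_m^{\pm1}\|=e^{\mp m+o(m)}$, and put
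\[
H_x(y)=\lim_{m\to\infty}L_m^{-1}\sigma_{f^mx}^{-1}(f^my),\qquad y\in W_x.
\]
In the chart $\sigma_x$ the $m$th term is $G_m=L_m^{-1}g_x^m$, and
\[
DG_{m+1}=(\Id+R_m)DG_m,\qquad
R_m=L_{m+1}^{-1}\big(Dg_{f^mx}\circ g^m_x-Dg_{f^mx}(0)\big)L_m .
\]
The $C^\theta$ norm of $R_m$ is at most
$e^{o(m)}\ell(f^mx)(\ell(x)e^{-m/2})^\theta\leq e^{-\theta m/4+o(m)}$, which is
summable. Hence $G_m$ converges in $C^r$ on $B_x$, and $DH_x(x)=\Id$. The
identity $H_{fx}\circ f=Df\circ H_x$ then shows that $H_x$ exists and is $C^r$
on all of $W_x$.

The map $H_x$ is a diffeomorphism from a neighborhood of $x$ onto a neighborhood
of $0$. By Poincar\'e recurrence, the orbit of $x$ returns infinitely often to a
set on which these neighborhoods have a fixed size. Meanwhile $f^m$ shrinks
every compact subset of $W_x$, and $Df^m$ every compact subset of $E_x$. So the
same identity shows that $H_x:W_x\to E_x$ is a diffeomorphism. Take
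$\Sigma_x=H_x^{-1}$.
\end{proof}

Let $C(x)$ be the largest of the $\theta$-H\"older constants of the maps
$D\Sigma^I_x$ on the unit balls. By Lemma \ref{most} we can fix a conull Borel
set $X\subseteq\mathcal R$, invariant under $\Theta$, on which Proposition
\ref{linearization} holds for every $I$ and
\begin{equation}\label{tempered}
C(\alpha_{mt}x)\leq m\quad\text{for most }m\qquad(x\in X,\ t\in\Theta).
\end{equation}

\begin{lem}\label{characterization}
For $x\in X$ and $z\in E^I_x$, the point $\Sigma^I_x(z)$ is the only $y\in M$
such that
\begin{equation}\label{shadow}
f_I^my=f_I^mx+Df_I^mz+O(e^{-(1+\theta/2)m})\quad\text{for most }m.
\end{equation}
\end{lem}

\begin{proof}
We have $f^m\Sigma_x(z)=\Sigma_{f^mx}(Df^mz)$. By \eqref{tempered} this differs
from $f^mx+Df^mz$ by at most $m|Df^mz|^{1+\theta}$ for most $m$, which gives
\eqref{shadow}.

Conversely, let $y$ satisfy \eqref{shadow}. A set of density one has gaps $o(m)$
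and $f$ is Lipschitz, so $|f^my-f^mx|\to0$ exponentially along all $m$. Thus
$y=\Sigma_x(z')$ for some $z'\in E_x$. Subtracting the estimates for $z$ and
$z'$ gives $|Df^m(z-z')|=O(e^{-(1+\theta/2)m})$ for most $m$. The only exponent
on $E_x$ is $-1$, so $z=z'$.
\end{proof}

\begin{dfn}
Nonzero tangent vectors $v,w$, possibly at different points, are
\textbf{$t$-asymptotic} if
$|D\alpha_{mt}w-D\alpha_{mt}v|=o(|D\alpha_{mt}v|)$ along a set of $m$ of density
one.
\end{dfn}

This is an equivalence relation. Equivalent vectors based in $\mathcal R$ have
the same exponent under $\alpha_t$, and equivalent vectors on the same line are
equal.

\begin{prp}\label{properties}
Let $I$ be proper, $x\in X$, $z\in E^I_x$ and $y=\Sigma^I_x(z)$.
\begin{enumerate}
\item[(i)] If $t\in\RR^k$ and $\alpha_tx\in X$, then
$\alpha_ty=\Sigma^I_{\alpha_tx}(D\alpha_tz)$.
\item[(ii)] If $I'\subseteq I$ is nonempty and $z\in E^{I'}_x$, then
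$y=\Sigma^{I'}_x(z)$.
\item[(iii)] If $t\in\Theta$ and $D\alpha_{mt}z\to0$ exponentially, then every
nonzero $v\in E^I_x$ is $t$-asymptotic to $D\Sigma^I_x(z)v$.
\item[(iv)] If $y\in X$, then $D\Sigma^I_x(z)E^i_x=E^i_y$ for $i\in I$, and
$\Sigma^I_x(z+v)=\Sigma^I_y(D\Sigma^I_x(z)v)$ for $v\in E^I_x$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Extend $\alpha_t$ to a $C^r$ map near $M\subseteq\RR^d$ and apply it to
\eqref{shadow}. Taylor's formula gives \eqref{shadow} for $\alpha_tx$,
$D\alpha_tz$ and $\alpha_ty$. Now use Lemma \ref{characterization}.

(ii) By (i), $f_{I'}^my=\Sigma^I_{f_{I'}^mx}(Df_{I'}^mz)$. With \eqref{tempered}
this gives \eqref{shadow} for $I'$.

(iii) Differentiating (i) gives
\[
D\alpha_{mt}\,D\Sigma_x(z)v
=D\Sigma_{\alpha_{mt}x}(D\alpha_{mt}z)\,D\alpha_{mt}v .
\]
For most $m$ the right side is within
$m|D\alpha_{mt}z|^\theta|D\alpha_{mt}v|$ of $D\alpha_{mt}v$.

(iv) By Lemma \ref{geometry} there is $t\in\Theta$ near $t_I$ at which $\chi_i$
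is strictly smaller than all other exponents. If $0\neq v\in E^i_x$, then
$D\Sigma_x(z)v$ has exponent $\chi_i(t)$ by (iii), so it lies in $E^i_y$. Now
let $v\in E^I_x$ and $w=D\Sigma_x(z)v\in E^I_y$. Taylor's formula at $Df^mz$
gives, for most $m$,
\[
f^m\Sigma_x(z+v)=\Sigma_{f^mx}(Df^mz+Df^mv)
=f^my+Df^mw+O(m|Df^mv|^{1+\theta}).
\]
Lemma \ref{characterization} at $y$ identifies $\Sigma_x(z+v)$ with
$\Sigma_y(w)$.
\end{proof}

\begin{lem}\label{null}
Fix $i$. A Borel set $S\subseteq M$ is $\mu$-null if and only if $S\cap W^i_x$
has zero length for almost every $x$.
\end{lem}

\begin{proof}
The ``if'' part follows from Theorem \ref{kkrh}. Conversely let $S$ be null; we
may enlarge it to be invariant under $f=f_{\{i\}}$. For $x\in X$ and
$0\neq v\in E^i_x$, let $\delta(v)$ be the length of
$\{h\in[0,1]:\Sigma_x(hv)\in S\}$. Then $\delta(Dfv)=\delta(v)$.

The points $x\in X\setminus S$ at which $\delta(v)$ fails to tend to $0$ as
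$v\to0$ meet each leaf in zero length, by the Lebesgue density theorem. So they
form a null set. Hence, given $\eps>0$, there is an almost everywhere positive
measurable function $\rho$ with $\delta(v)<\eps$ whenever $|v|<\rho(x)$. By
recurrence, for almost every $x$ and every $v$ there is an $m$ with
$|Df^mv|<\rho(f^mx)$. Thus $\delta<\eps$ on almost every line $E^i_x$, and
$\eps$ was arbitrary.
\end{proof}

\section{Commuting Flows on Lyapunov Frames}

A \textbf{Lyapunov frame} is a tuple $\xi=(x;v_1,\dots,v_n)$ with
$x\in\mathcal R$ and $0\neq v_i\in E^i_x$. Let $\pi:F\to M$ be the bundle of
these frames. The group $\DGL$ acts simply transitively on each fiber by
$\xi A=(x;a_1v_1,\dots,a_nv_n)$. We give $F$ the measure class of $\mu$ times
Haar measure on the fibers. The derivative of $\alpha_t$ induces a map
$\hat\alpha_t:F\to F$, which commutes with $\DGL$ and preserves this class.

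For a frame $\xi$ over $x\in X$ put
\[
\Sigma_\xi(s)=\Sigma^I_x\Big(\sum_{i\in I}s_iv_i\Big)\qquad
(s\in\RR^I,\ I\text{ proper}).
\]
By Proposition \ref{properties}(ii) this is one well-defined map on the union of
the proper coordinate subspaces. Since $n\geq3$, it is defined and $C^r$ on
every coordinate plane. So all $n$ partial derivatives of $\Sigma_\xi$ exist
along each coordinate axis.

\begin{dfn}
For $h\in\RR$ such that $\Sigma_\xi(he_i)\in X$, put
\[
u_i^h\xi=\big(\Sigma_\xi(he_i);\
\partial_1\Sigma_\xi(he_i),\dots,\partial_n\Sigma_\xi(he_i)\big).
\]
\end{dfn}

By Proposition \ref{properties}(iv) this is a Lyapunov frame, and
\begin{equation}\label{shift}
\Sigma_{u_i^h\xi}(s)=\Sigma_\xi(he_i+s)\qquad
(s\in\RR^I,\ I\text{ proper},\ i\in I).
\end{equation}
Also $\Sigma_{\xi A}(s)=\Sigma_\xi(As)$, so
\begin{equation}\label{scale}
u_i^h(\xi A)=(u_i^{a_ih}\xi)A .
\end{equation}

\begin{prp}\label{flows}
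Each $u_i^h$ is defined almost everywhere on $F$ and preserves the measure
class. Wherever both sides are defined,
\[
u_i^{h'}u_i^h=u_i^{h+h'},\qquad
\hat\alpha_tu_i^h=u_i^h\hat\alpha_t,\qquad
u_j^{h'}u_i^h=u_i^hu_j^{h'}.
\]
\end{prp}

\begin{proof}
The first identity follows by differentiating \eqref{shift}, and the second from
Proposition \ref{properties}(i).

For the third let $i\neq j$ and $t=t_{\{i,j\}}$. By \eqref{shift}, the frames
$u_j^{h'}u_i^h\xi$ and $u_i^hu_j^{h'}\xi$ lie over the same point
$y=\Sigma_\xi(he_i+h'e_j)$. Fix any index $l$. The map $\alpha_t$ contracts
$E^i$ and $E^j$. So by Proposition \ref{properties}(iii), applied with
$I=\{i,l\}$ or $I=\{j,l\}$, each of $u_i^h$ and $u_j^{h'}$ replaces the $l$th
vector of a frame by a $t$-asymptotic vector. The $l$th vectors of our two
frames are therefore both $t$-asymptotic to $v_l$. They lie on the same line
$E^l_y$, so they are equal.

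It remains to treat the measure class. If $\xi$ lies over $x\in X$, the map
$(b,A)\mapsto(u_i^b\xi)A$ gives coordinates on the frames over $W^i_x\cap X$. By
Lemma \ref{null}, for almost every $x$ these coordinates fill a conull subset of
$\RR\times\DGL$. By the same lemma and Fubini's theorem, a Borel subset of $F$
is null exactly when it is null in these coordinates for almost every $x$. By
\eqref{scale}, in these coordinates $u_i^h$ is the shear
$(b,A)\mapsto(b+a_ih,A)$, which preserves null sets.
\end{proof}

For $p=(t,s)\in V$ define
\[
u^p=\hat\alpha_t\,u_1^{s_1}\cdots u_n^{s_n}.
\]
The partially defined map $(p,\xi)\mapsto u^p\xi$ is Borel. By Proposition
\ref{flows} each $u^p$ preserves the measure class, and for all $p,q\in V$ we
have $u^{p+q}=u^qu^p$ almost everywhere. From \eqref{shift} and \eqref{scale},
wherever the left sides are defined,
\begin{equation}\label{action}
\pi(u^s\xi)=\Sigma_\xi(s)\quad(s\in\RR^I,\ I\text{ proper}),\qquad
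u^{(t,s)}(\xi A)=(u^{(t,As)}\xi)A .
\end{equation}

\section{The Measurable Covering Map}

For a frame $\xi$ put $\hat\Phi(p)=u^p\xi$ and $\Phi=\pi\circ\hat\Phi$. By
Fubini's theorem we can fix $\xi$, once and for all, with two properties. First,
for almost every $p\in V$ the point $\Phi(p)$ is defined and the density of
$\mu$ is positive there. Second, for each pair of coordinate subspaces $V',V''$
of $V$,
\begin{equation}\label{orbit}
\hat\Phi(p+q)=u^q\hat\Phi(p)\quad\text{for almost every }(p,q)\in V'\times V''.
\end{equation}
By definition $\hat\Phi(p+t)=\hat\alpha_t\hat\Phi(p)$ for every $t\in\RR^k$.

\begin{dfn}
A \textbf{tile} is a compact set $Q\subseteq V$ on which $\hat\Phi$ is defined
and continuous, and on which $\Phi$ agrees with a $C^r$ diffeomorphism from a
neighborhood of $Q$ onto an open subset of $M$.
\end{dfn}

\begin{prp}\label{tiles}
Countably many tiles cover almost all of $V$.
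\end{prp}

\begin{proof}
Write $\phi(s)=\Phi(0,s)$, and let $J(s):\RR^n\to\RR^d$ be the linear map whose
columns are the vectors of the frame $\eta=\hat\Phi(0,s)$. By \eqref{orbit}, for
almost every $(s,h)\in\RR^n\times\RR$ the pair $\phi(s+he_i)$, $J(s+he_i)$
consists of the value and the partial derivatives of $\Sigma_\eta$ at $he_i$.
Since $\Sigma_\eta$ is $C^r$ on each coordinate plane, there is a finite
measurable function $c$ such that
\begin{equation}\label{step}
|\phi(s+he_i)-\phi(s)-hJ(s)e_i|\leq c(s)|h|^{1+\theta},\qquad
|J(s+he_i)-J(s)|\leq c(s)|h|^\theta
\end{equation}
for all $i$ and almost every $(s,h)$ with $|h|\leq1$.

Let $S\subseteq\RR^n$ be a bounded Borel set on which $c$ and $J$ are bounded.
Countably many such sets cover almost all of $\RR^n$. Join $s\in S$ to $s+w$ by
the path with corners $s+(w_1,\dots,w_j,0,\dots,0)$, $0\leq j\leq n$. Call $s+w$
\emph{reachable} from $s$ if all these corners lie in $S$ and \eqref{step} holds
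on each of the $n$ segments. For almost every $s\in S$, the latter condition
holds for almost every $w\in[-1,1]^n$, and $s$ is a density point of $S$ within
each of the subspaces $s+\RR^{\{1,\dots,j\}}$. So the proportion of the cube
$s+[-\rho,\rho]^n$ that is reachable from $s$ tends to $1$ as $\rho\to0$. By
Egorov's theorem the convergence is uniform on compact sets $K\subseteq S$ of
measure arbitrarily close to that of $S$.

Let $s,s'\in K$ and $\rho=|s-s'|_\infty$. The cubes of radius $\rho$ about $s$
and $s'$ share at least $2^{-n}$ of their volume. So if $\rho$ is below a
threshold depending only on $K$, some point is reachable from both. This joins
$s$ to $s'$ by $2n$ segments inside $B=s+[-2\rho,2\rho]^n$. For a corner $a$ let
$P_a(y)=\phi(a)+J(a)(y-a)$. By \eqref{step}, the affine maps at consecutive
corners differ by $O(\rho^{1+\theta})$ on $B$. Hence so do $P_s$ and $P_{s'}$,
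which gives both estimates of Theorem \ref{whitney}. For $\rho$ above the
threshold they hold because $\phi$ and $J$ are bounded.

Extend $\phi|_K$ by Theorem \ref{whitney} and compose with the nearest point
projection to $M$. This gives a $C^r$ map $\tilde\phi$ from a neighborhood of
$K$ to $M$, with value $\phi$ and derivative $J$ on $K$. The $C^r$ map
$(t,s)\mapsto\alpha_t\tilde\phi(s)$ agrees with $\Phi$ on $\RR^k\times K$. There
its derivative sends $\RR^k$ onto the orbit direction and $e_1,\dots,e_n$ to the
frame $\hat\Phi(t,s)$, so it is invertible. By the inverse function theorem,
$\RR^k\times K$ is a countable union of tiles.
\end{proof}

Compact subsets of tiles are tiles. So we can fix a conull set $V_0\subseteq V$
which is a countable union of tiles, such that for every $p\in V_0$ the density
of $\mu$ is positive at $\Phi(p)$ and \eqref{orbit} holds for almost every
$q\in V$.

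\begin{cor}\label{covering}
A Borel set $S\subseteq V_0$ is null if and only if $\mu(\Phi(S))=0$. Moreover
$\mu(\Phi(V_0))=1$.
\end{cor}

\begin{proof}
The first statement holds on each tile, because $\mu$ is absolutely continuous
with positive density on $\Phi(V_0)$. So $\Phi(V_0)$ has positive measure. Up to
a null set it equals $\Phi(V_0\cap(V_0-t))$, which $\alpha_t$ maps into
$\Phi(V_0)$. Ergodicity finishes the proof.
\end{proof}

\section{The Homoclinic Group and the Conclusion of the Proof}

For $\tau\in\RR^k$, $A\in\DGL$ and $b\in\RR^n$, let $(\tau,A,b)$ denote the map
$(t,s)\mapsto(t+\tau,As+b)$ of $V$. Following \cite{KRH,U}, define the
\textbf{homoclinic group} and its group of translations by
\[
\Gamma=\{\gamma=(\tau,A,b):\Phi\circ\gamma=\Phi\text{ almost everywhere}\},
\qquad \Lambda=\{b:(0,\Id,b)\in\Gamma\}.
\]
The maps $\gamma\mapsto\tau$ and $\gamma\mapsto A$ are homomorphisms to abelian
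groups, so every commutator in $\Gamma$ is a translation by an element of
$\Lambda$. Conjugation shows that $A\Lambda=\Lambda$ for every
$(\tau,A,b)\in\Gamma$.

\begin{lem}\label{deck}
Let $p,p'\in V_0$ with $\Phi(p)=\Phi(p')$, and define $A\in\DGL$ by
$\hat\Phi(p)=\hat\Phi(p')A$. Then $\Gamma$ contains an element with linear part
$A$ that sends $p$ to $p'$.
\end{lem}

\begin{proof}
By \eqref{orbit} and \eqref{action}, for almost every $(t,s)$,
\[
\Phi(p+(t,s))=\pi\big(u^{(t,s)}(\hat\Phi(p')A)\big)
=\pi\big(u^{(t,As)}\hat\Phi(p')\big)=\Phi(p'+(t,As)).\qedhere
\]
\end{proof}

Let $\lambda(\gamma)=(\log|a_1|,\dots,\log|a_n|)$, where
$\diag(a_1,\dots,a_n)$ is the linear part of $\gamma$.

\begin{lem}\label{recurrence}
Let $t\in\RR^k$. For almost every $p\in V$ there are elements
$\gamma_m\in\Gamma$, defined for infinitely many $m\geq1$, such that
$\gamma_m(p+mt)$ is bounded and $\lambda(\gamma_m)=m\chi(t)+o(m)$.
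\end{lem}

\begin{proof}
Let $Q\subseteq V_0$ be a tile. By Poincar\'e recurrence and Corollary
\ref{covering}, for almost every $p\in Q$ there are infinitely many $m$ and
points $p_m\in Q$ with $\Phi(p+mt)=\alpha_{mt}\Phi(p)=\Phi(p_m)$. We may assume
that $p+mt\in V_0$ for all $m$. Lemma \ref{deck} gives $\gamma_m$ sending $p+mt$
to $p_m$, whose linear part $A_m$ satisfies
$\hat\alpha_{mt}\hat\Phi(p)=\hat\Phi(p_m)A_m$. On $Q$ the vectors of $\hat\Phi$
have lengths bounded away from $0$ and $\infty$. So the estimate for
$\lambda(\gamma_m)$ follows from Theorem \ref{oseledets}.
\end{proof}

\begin{lem}\label{lattice}
The group $\Lambda$ is a lattice in $\RR^n$, and no nonzero element of $\Lambda$
has a zero coordinate.
\end{lem}

\begin{proof}
\emph{$\Lambda$ is discrete.} Let $Q$ be a tile of positive measure. If
$b\in\Lambda$ is small, then $Q\cap(Q-b)$ has positive measure, so
$\Phi(p+b)=\Phi(p)$ for some $p$ with $p,p+b\in Q$. As $\Phi$ is injective on
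$Q$, we get $b=0$.

\emph{$\Lambda\neq0$.} Apply Lemma \ref{recurrence} with $\chi_1(t)>0$, and let
$s_1$ be the first coordinate of $p$ in $\RR^n$. On this coordinate $\gamma_m$
acts by an affine map of the line whose slope tends to infinity in modulus,
while the image of $s_1$ stays bounded. So the fixed point of this map tends to
$s_1$. Using two points $p$ with different $s_1$, we obtain two elements of
$\Gamma$ that act on the line with distinct unique fixed points. They do not
commute, and their commutator gives a nonzero element of $\Lambda$.

\emph{$\Lambda$ spans.} Let $0\neq b\in\Lambda$. Suppose $b\in\RR^I$ with $I$
proper. Lemma \ref{recurrence} with $t=t_I$ gives a linear part $A$ that
contracts $\RR^I$. Then $A^jb\to0$ in $\Lambda\setminus\{0\}$, contradicting
discreteness. So all coordinates of $b$ are nonzero. Lemma \ref{recurrence} with
the $\chi_i(t)$ pairwise distinct gives a linear part $A$ with distinct diagonal
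entries. By the Vandermonde determinant, $b,Ab,\dots,A^{n-1}b$ are linearly
independent.
\end{proof}

\begin{prp}\label{structure}
The group $\tau(\Gamma)$ is a lattice in $\RR^k$. The elements of
$\Gamma_0=\ker\tau$ have linear part $\pm\Id$, and all other elements of
$\Gamma$ have hyperbolic linear part.
\end{prp}

\begin{proof}
Suppose a linear part $A$ has a diagonal entry $a=\pm1$. Then
$(A-a\Id)\Lambda$ consists of elements of $\Lambda$ with a zero coordinate, so
$A=a\Id$ by Lemma \ref{lattice}. Thus the elements of $\ker\lambda$ have linear
part $\pm\Id$, and all others have hyperbolic linear part. Elements of the second
kind exist by Lemma \ref{recurrence}; fix one, with linear part $A'$.

Next we show that $\tau$ vanishes on $\ker\lambda$. After squaring, it suffices
to consider $\gamma=(\tau,\Id,b)\in\Gamma$. Its commutator with the element just
fixed gives $(A'-\Id)b\in\Lambda$. Since $A'-\Id$ is invertible and maps
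$\Lambda$ into itself, $jb\in\Lambda$ for some integer $j\geq1$. Hence
$(j\tau,\Id,0)\in\Gamma$, and $\alpha_{j\tau}$ is the identity $\mu$-almost
everywhere by Corollary \ref{covering}. The entropy hypothesis forces $\tau=0$.

So $\tau$ factors through $\lambda(\Gamma)$. In a basis of $\Lambda$ the linear
parts are integer matrices of determinant $\pm1$. Therefore $\lambda(\Gamma)$ is
a discrete subgroup of the $k$-dimensional space $\{\sum y_i=0\}$, and is free
abelian of rank at most $k$. On the other hand $\tau(\Gamma)$ spans $\RR^k$,
because for every $t$ Lemma \ref{recurrence} gives $\tau(\gamma_m)=-mt+O(1)$. It
follows that $\lambda(\Gamma)$ has rank $k$, and that $\tau$ takes a basis of it
to a basis of $\RR^k$. So $\tau(\Gamma)$ is a lattice and
$\ker\tau=\ker\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The model.} The group $\Gamma_0$ is $\Lambda$ or, after moving the origin
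of $\RR^n$, $\Lambda\rtimes\{\pm\Id\}$. So $Y=\Gamma_0\backslash\RR^n$ is a
torus or a $\pm$-infratorus, on which $\Gamma/\Gamma_0\cong\tau(\Gamma)$ acts by
affine maps. Choose $\kappa$ of positive determinant with
$\kappa\,\tau(\Gamma)=\ZZ^k$. For $j\in\ZZ^k$ let $\beta_j$ be the map of $Y$
induced by any $\gamma$ with $\kappa\,\tau(\gamma)=-j$. By Proposition
\ref{structure}, $\beta$ is an affine Cartan action. The map
\[
\varpi:V\to N,\qquad\varpi(t,s)=[\kappa t,\Gamma_0s],
\]
identifies $\Gamma\backslash V$ with the suspension space, and carries
translation by $\RR^k$ to $\hbar^\beta_\kappa$. It is a local diffeomorphism
except on the product of $\RR^k$ with a countable set, which is empty in the
torus case.

\emph{The isomorphism.} Since $\Gamma$ is countable, there is a
$\Gamma$-invariant conull Borel set $V_1\subseteq V_0$ on which
$\Phi\circ\gamma=\Phi$ for all $\gamma\in\Gamma$. By Lemma \ref{deck} the fibers
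of $\Phi|_{V_1}$ are exactly the $\Gamma$-orbits. Hence
\[
\Psi(\Phi(p))=\varpi(p),\qquad p\in V_1,
\]
defines a Borel bijection between conull subsets of $M$ and $N$. It intertwines
$\alpha$ with $\hbar^\beta_\kappa$, because $\Phi(p+t)=\alpha_t\Phi(p)$. By
Corollary \ref{covering}, the ergodic measure $\Psi_*\mu$ is equivalent to the
invariant Haar probability measure. So the two are equal.

\emph{Proof of (a).} Let $I$ be proper. By \eqref{orbit} and \eqref{action}, for
almost every $p$ and $\eta=\hat\Phi(p)$ we have $p+s\in V_1$ and
$\Phi(p+s)=\Sigma_\eta(s)$ for almost every $s\in\RR^I$. Therefore
\[
\Psi(\Sigma_\eta(s))=\varpi(p+s)\quad\text{for almost every }s\in\RR^I.
\]
Here $\Sigma_\eta:\RR^I\to W^I_{\Phi(p)}$ is a $C^r$ diffeomorphism. For almost
every $p$ the subspace $p+\RR^I$ avoids the singular set of $\varpi$, so
$s\mapsto\varpi(p+s)$ is a smooth immersion. By Corollary \ref{covering} this
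covers $\mu$-almost every point of $M$.

\emph{Proof of (b).} By inner regularity there are finitely many tiles
$Q_1,\dots,Q_l\subseteq V_1$ such that $\varpi$ is a diffeomorphism on a
neighborhood of each $Q_j$, and the sets $\varpi(Q_j)$ are disjoint with total
measure greater than $1-\eps$. The compact sets $\Phi(Q_j)$ are then disjoint,
and their union $K$ has $\mu(K)>1-\eps$. By the definition of a tile,
$\Psi|_{\Phi(Q_j)}=\varpi\circ(\Phi|_{Q_j})^{-1}$ extends to a $C^r$
diffeomorphism of a neighborhood $U_j$ of $\Phi(Q_j)$ onto an open subset of
$N$. Shrink the $U_j$ until they are disjoint and have disjoint images, and take
$U=\bigcup_jU_j$.
\end{proof}

\end{document}
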